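# Optimal Möbius transformations from one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bern and Eppstein showed that the Möbius transformation of a ball or sphere that maximizes the smallest of $m$ radii or edge lengths can be found in $O(m)$ time by quasiconvex programming. Their proof treats four cases by separate arguments in hyperbolic geometry. We derive all four from one Euclidean identity: along any line of parameters, the inverse square of the size of an object is a nonnegative combination of exponentials. We also replace their two algorithms for the all-pairs problem by one packing argument. This gives a deterministic $O(n\log n)$ algorithm in every fixed dimension, answering one of their open problems.

## 1. Introduction

### Previous results

Fix the dimension $d$. Bern and Eppstein [BE] find, in linear time, the Möbius transformation that maximizes

- the minimum radius of given spheres in the unit ball (their Theorem 1) or on $S^d$ (Theorem 2);
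- the minimum edge length of a graph with vertices on $S^d$ (Theorem 3) or in the unit ball (Theorem 6).

For the minimum distance among all pairs of $n$ points, they obtain $O(n\log n)$ time (Theorems 4–6). This is deterministic for $d=2$, using Delaunay triangulations, and randomized for $d\ge3$, using sampling and near-neighbour reporting. Their Open Problem 2 asks for an efficient deterministic algorithm on $S^d$ for $d\ge3$.

The heart of their work is to show that the transformations making an object at least a given size form a convex set. The hard case is an edge in the ball. Their proof lifts the problem to hyperbolic $(d+1)$-space, restates it in terms of horospheres, approximates these by spheres, projects, and passes to a limit. It rests on a lemma about the intrinsic convexity of sections of equidistant surfaces, proved by classifying the sections into five types. The algorithm then comes from the quasiconvex programming theory of [ABE]. Eppstein's survey [E] restates these results, and I know of no simpler published proof.

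### The theorem

Let $B$ be the open unit ball in $\mathbb R^d$ and $\bar B$ its closure. An *object* is a round sphere of any dimension in $\bar B$:
$$\sigma=\{c+sw: w\in V,\ |w|=1\}\subseteq\bar B,$$
where $s>0$ and $V\ne\{0\}$ is a linear subspace. A pair of distinct points is an object with $\dim V=1$. Write $\operatorname{rad}X=\frac12\operatorname{diam}X$.

**Theorem.** *Fix $d$.*

**(a)** *Up to composition with orthogonal maps, the Möbius transformations of $B$ form a family $(T_k)_{k\in B}$ such that, for every object $\sigma$, the function $\rho_\sigma(k)=\operatorname{rad}(T_k\sigma)$ has convex superlevel sets.*

**(b)** *Given $m$ objects, a Möbius transformation $T$ of $B$ maximizing $\min_\sigma\operatorname{rad}(T\sigma)$ can be found in deterministic $O(m)$ time.*

**(c)** *Given $n$ distinct points in $\bar B$, a Möbius transformation of $B$ maximizing their minimum distance can be found in deterministic $O(n\log n)$ time.*

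*If the supremum is not attained, the algorithms report this and return its value.*

This contains all six theorems of [BE]. In the ball, take $V=\mathbb R^d$ for spheres and $\dim V=1$ for edges. For $S^d$, apply the theorem in $\mathbb R^{d+1}$. The Möbius transformations of $S^d$ are the restrictions of those of the ball, and spherical radius $\arcsin\rho$ and arc length $2\arcsin\rho$ both increase with $\rho$. If the two points of a pair coincide, every transformation is optimal.

### What is new

1. The proof of (a), in Section 2, replaces all the hyperbolic geometry in [BE], including its Lemmas 1 and 2. Their hardest case follows in one line from identity (3). The proof also covers spheres of intermediate dimension.
2. The proof of (c), in Section 4, is one argument for all dimensions, and it removes the randomization.

The step from (a) to (b), for which [BE] cite the literature, uses known methods: Helly's theorem as in [ABE], and Clarkson's algorithm [Cl] in Chan's deterministic form [Ch] (see also [CM]). Section 3 proves it in full, so that no lemma of [BE] or [ABE] is assumed.

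As in [BE], our parameter $k$ is the Klein coordinate of the point sent to the origin. Convexity of the logarithm of the factor $\lambda$ below, along hyperbolic geodesics, is familiar from work on conformal barycentres: see [S] for boundary points and [JK] for interior points. We do not use those results.

### Standard facts used

Part (a) needs only the first fact.

- **F1** [B, §3.1 and Theorem 3.5.1]. A Möbius transformation of $B$ is an orthogonal map, possibly preceded by an inversion in a sphere orthogonal to $\partial B$. The inversion $I$ with centre $z$ and radius $R$ satisfies
$$|Ix-Iy|=\frac{R^2|x-y|}{|x-z|\,|y-z|}.$$
- **F2** (Helly). If finitely many convex sets in $\mathbb R^d$ have empty intersection, so do at most $d+1$ of them.
- **F3** [BPR]. First-order formulas over the reals admit effective quantifier elimination. Any $b\ge 2$ polynomials of bounded degree in a bounded number of variables realize $b^{O(1)}$ sign patterns.
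- **F4** [CK]. For fixed $d$ and $K$, the $K$ nearest neighbours of each of $n$ points in $\mathbb R^d$ can be found in deterministic $O(n\log n)$ total time.

As in [BE], arithmetic is exact, and algebraic problems of constant size take constant time.

## 2. Convexity: proof of (a)

**The parameter.** The sphere with centre $z$, $|z|>1$, that is orthogonal to $\partial B$ has squared radius $|z|^2-1$. Call the inversion in it $T_k$, where $k=2z/(1+|z|^2)$. This $k$ ranges bijectively over $B\setminus\{0\}$. Let $T_0$ be the identity. By F1, these are all the transformations up to orthogonal maps, and for $x,y\in\bar B$,
$$|T_kx-T_ky|^2=\frac{|x-y|^2}{\lambda_k(x)\lambda_k(y)},\tag{1}$$
where $\lambda_k(x)=|x-z|^2/(|z|^2-1)>0$ and $\lambda_0=1$. Since $\sqrt{1-|k|^2}=(|z|^2-1)/(|z|^2+1)$, substitution gives
$$2\lambda_k(x)=1-|x|^2+\frac{1+|x|^2-2k\cdot x}{\sqrt{1-|k|^2}}.\tag{2}$$
This also holds for $k=0$.

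**The identity.** Parametrize the open chord between distinct unit vectors $p,q$ monotonically by
$$k(t)=\alpha p+\beta q,\qquad \alpha+\beta=1,\qquad \alpha/\beta=e^{2t},\qquad t\in\mathbb R.$$
Then
$$1-|k|^2=\alpha\beta|p-q|^2,\qquad 1+|x|^2-2k\cdot x=\alpha|x-p|^2+\beta|x-q|^2.$$
So (2) becomes
$$\boxed{\;2\lambda_{k(t)}(x)=\frac{|x-p|^2}{|p-q|}\,e^{t}+\bigl(1-|x|^2\bigr)+\frac{|x-q|^2}{|p-q|}\,e^{-t}.\;}\tag{3}$$
All three coefficients are nonnegative for $x\in\bar B$.

We show that $\rho_\sigma(k(t))^{-2}$ is a nonnegative combination of $e^{-2t},e^{-t},1,e^t,e^{2t}$, and hence convex in $t$. Each superlevel set of $\rho_\sigma$ then meets every chord in an interval, which proves (a).

**Edges.** If $\sigma=\{u,v\}$, then (1) gives $\rho_\sigma^{-2}=4\lambda(u)\lambda(v)/|u-v|^2$. By (3), this product has the required form.

**Spheres.** Fix $t$ and write $T=T_{k(t)}$ and $\lambda=\lambda_{k(t)}$. For $x=c+sw\in\sigma$, the quantity $|x|^2=|c|^2+s^2+2s\,c\cdot w$ is affine in $w$, and therefore so is each coefficient in (3). Thus
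$$\lambda(c+sw)=\sum_{j=-1}^{1}(a_j+g_j\cdot w)e^{jt}=:a+g\cdot w,$$
where $a_j\in\mathbb R$ and $g_j\in V$ do not depend on $t$. Nonnegativity of the coefficients on $\sigma$ says that $a_j\ge|g_j|$.

Choose a unit vector $w_0\in V$ with $g=|g|w_0$, and put $u=c+sw_0$ and $v=c-sw_0$. For $x=c+sw\in\sigma$ and $\theta=w\cdot w_0$,
$$
\begin{aligned}
|x-u|^2\lambda(v)+|x-v|^2\lambda(u)
&=2s^2\bigl[(1-\theta)(a-|g|)+(1+\theta)(a+|g|)\bigr]\\
&=|u-v|^2\lambda(x).
\end{aligned}
$$
Divide by $\lambda(u)\lambda(v)\lambda(x)$ and use (1):
$$|Tx-Tu|^2+|Tx-Tv|^2=|Tu-Tv|^2.$$
So $T\sigma$ lies on the sphere with diameter $[Tu,Tv]$, and $\operatorname{rad}(T\sigma)=\frac12|Tu-Tv|$. Consequently
$$\rho_\sigma(k(t))^{-2}=\frac{a^2-|g|^2}{s^2}=\frac1{s^2}\sum_{j,l=-1}^{1}(a_ja_l-g_j\cdot g_l)\,e^{(j+l)t}.\tag{4}$$
Every coefficient is nonnegative by Cauchy–Schwarz. ∎

## 3. Linear time: proof of (b)

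### The optimum

The supremum need not be attained; a single sphere tangent to $\partial B$ is an example. To cover such inputs, extend $\rho_\sigma$ to $p\in\partial B$ by setting $\rho_\sigma(p)=1$ if $p\in\sigma$ and $\rho_\sigma(p)=0$ otherwise. These are the limiting values:

- If $p\notin\sigma$, then (2) shows that $\lambda_k\to\infty$ uniformly on $\sigma$ as $k\to p$. So $\rho_\sigma(k)\to0$.
- If $p\in\sigma$, take another point $x\in\sigma$. As $k\to p$ along any chord, (3) gives $\lambda_k(p)\lambda_k(x)\to|x-p|^2/4$. So $|T_kp-T_kx|\to2$, and $\rho_\sigma(k)$ tends to $1$, its largest possible value.

Thus $\rho_\sigma$ is upper semicontinuous on $\bar B$ and continuous on each closed chord. With (a), this shows that the sets $\{\rho_\sigma\ge r\}$ are compact and convex. They form the "nested convex family" of [BE], one for each object.

A *candidate* is a pair $(r,k)\in[0,1]\times\bar B$. An object $\sigma$ *violates* it if $\rho_\sigma(k)<r$. Rank candidates first by larger $r$, then by smaller $|k|$.

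For a finite set $A$ of objects, there is a unique best candidate violated by no member of $A$. Call it $\operatorname{opt}(A)=(r,k)$. Here $r=\max_{\bar B}\min_{\sigma\in A}\rho_\sigma$, and $k$ is the point of least norm in the compact convex set of maximizers. (For $A=\emptyset$ it is $(1,0)$.)

By continuity on chords, $r$ is the supremum we seek. If $|k|<1$, then $T_k$ attains it. If $|k|=1$, no transformation does. It remains to compute $\operatorname{opt}(A)$.

### The algorithm

Put $h=2d+2$ and $\varepsilon=1/(2(h+1)^2)$.

**Lemma 1.** *Every nonempty $A$ has a subset $C$ with $|C|\le h$ and $\operatorname{opt}(C)=\operatorname{opt}(A)$.*

*Proof.* Let $\operatorname{opt}(A)=(r,k)$. Each of the two families of convex sets
$$\{y\in\bar B:\rho_\sigma(y)>r\},\qquad \{y\in\bar B:\rho_\sigma(y)\ge r,\ |y|<|k|\}\qquad(\sigma\in A)$$
has empty intersection. By F2, at most $d+1$ objects witness this for each family. Together these objects exclude every better candidate. ∎

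**Lemma 2.** *There is a constant $m_0$ with the following property. If $|A|=m\ge m_0$, we can find in $O(m)$ time a set $R\subseteq A$ with $|R|\le\varepsilon m$ such that every candidate with no violator in $R$ has at most $\varepsilon m$ violators in $A$.*

*Proof.* Violation is defined by a first-order formula of bounded size. By F3, there is $\gamma=\gamma(d)$ such that, in a block of $b\ge2$ objects, at most $b^\gamma$ subsets occur as the set of violators of a candidate. For constant $b$, these subsets can be listed in constant time.

Call such a subset *large* if it has more than $\varepsilon b$ members. In any nonempty collection of large subsets, some object belongs to more than an $\varepsilon$ fraction of them. Choosing such objects greedily hits all large subsets within $\lceil\gamma\varepsilon^{-1}\ln b\rceil$ choices. Fix $b$ so that this number is at most $\varepsilon b/2$.

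Split $A$ into blocks of size $b$. Let $R$ consist of the objects chosen in each block and the fewer than $b$ objects left over. Then $|R|\le\varepsilon m$ for $m\ge m_0=2b/\varepsilon$. A candidate with no violator in $R$ has at most $\varepsilon b$ violators in each block and none among the leftovers. ∎

If $|A|<m_0$, compute $\operatorname{opt}(A)$ directly in constant time. Otherwise take $R$ from Lemma 2 and repeat the following round:

> Compute $\operatorname{opt}(R)$ recursively. If it has no violator in $A$, return it. Otherwise add all its violators to $R$.

Since $R\subseteq A$, the candidate $\operatorname{opt}(R)$ ranks at least as high as $\operatorname{opt}(A)=\operatorname{opt}(C)$, where $C$ is from Lemma 1. If it has no violator in $C$, uniqueness forces $\operatorname{opt}(R)=\operatorname{opt}(A)$. So the returned answer is correct, and every unsuccessful round adds a new member of $C$ to $R$.

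There are therefore at most $h+1$ rounds. Each adds at most $\varepsilon m$ objects, so $|R|\le(h+1)\varepsilon m=m/(2h+2)$ throughout. The running time satisfies
$$\tau(m)\le(h+1)\,\tau\!\left(\frac{m}{2h+2}\right)+O(m),$$
which gives $\tau(m)=O(m)$. ∎

## 4. All pairs: proof of (c)

It suffices to apply (b) to the edges of the following graph.

**Lemma 3.** *For a set $P\subset\bar B$ of $n$ points, we can construct in deterministic $O(n\log n)$ time a graph on $P$ with $O(n)$ edges and the following property. For every Möbius transformation $T$ of $B$, every pair $u\neq v$ minimizing $|Tu-Tv|$ is an edge.*

*Proof.* If $n\le7^d+1$, take the complete graph. Otherwise fix any set $W\subseteq P$ of $5^d+1$ points. For each $w\in W$, invert $P\setminus\{w\}$ in the unit sphere centred at $w$, and join each point to its $7^d$ nearest neighbours in the inverted set, breaking ties arbitrarily. Regard these edges as edges on $P$, and take the union over $w$. There are $O(n)$ edges, and F4 gives the time bound.

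Let $u,v$ minimize $|Tu-Tv|$. Write $x'$ for $Tx$, rescaled so that $|u'-v'|=1$. The open balls of radius $\frac12$ around the points $x'$, $x\in P$, are disjoint. Comparing volumes, a closed ball of radius $r$ contains at most $(2r+1)^d$ of these points. Hence some $w\in W$ has
$$L:=|v'-w'|>2.$$
In particular, $w\ne u,v$.

Suppose that, after inversion at $w$, a point $x\in P\setminus\{w\}$ is at least as close to $u$ as $v$ is. By F1, this means
$$|x-u|\,|v-w|\le|v-u|\,|x-w|.$$
Each of $x,u,v,w$ occurs once on each side, so by (1) the same inequality holds for the primed points. Therefore
$$L\,|x'-u'|\le|x'-w'|\le|x'-u'|+1+L,$$
and so $|x'-u'|\le(L+1)/(L-1)<3$. There are at most $7^d$ such points $x$, counting $v$ itself. Thus $v$ is among the $7^d$ nearest neighbours of $u$ after inversion at $w$, and $uv$ is an edge. ∎

This completes the proof of the theorem.

## 5. Remark: uniqueness and basis size

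Bern and Eppstein also use uniqueness of the optimum, and note the sharper basis size $d+1$ (which becomes $d+2$ on $S^d$). Formula (4) gives these too.

On any chord, (4) is strictly convex or constant. If it is constant, the boundary values force $\rho_\sigma=1$ on that chord.

Suppose the optimal value $r$ is less than $1$. Since $r>0$ and boundary values are $0$ or $1$, all maximizers lie in $B$. Strictly between two distinct maximizers every $\rho_\sigma$ would exceed $r$, which is impossible. So the optimal transformation exists and is unique up to an orthogonal map.

In Lemma 1, the first family alone therefore suffices when $r<1$. The second alone suffices when $r=1$. In both cases we may take $|C|\le d+1$.
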